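\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Sim}{\mathsf{Sim}}

\title{A Short Proof for Low-Energy Deterministic Distributed SSSP\\
via Time Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Ghaffari and Trygub
[PODC 2024]: exact Single-Source Shortest Paths (SSSP) can be computed
deterministically in $\tilde O(n)$ rounds with every node awake for only
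$\poly(\log n)$ of them. In unweighted graphs of diameter $D$, the time drops
to $\tilde O(D)$.

The main simplification is that the $\tilde O(n)$ bound needs no argument about
shortest paths. We show that \emph{every} algorithm with polylogarithmic energy
and polynomial time can be compressed to near-linear time, still with
polylogarithmic energy. It is therefore enough to give one low-energy algorithm
whose time is near-linear in the weighted diameter. This algorithm is also the
promised one for unweighted graphs.
\end{abstract}

\section{Introduction and related work}

This paper concerns shortest paths in networks whose nodes save energy by
sleeping. A sleeping node misses all messages, and a node does not know in
advance when a search from the source will reach it. Ghaffari and
Trygub~\cite{GT24} proved that exact distances can nevertheless be found
deterministically with $\poly(\log n)$ awake rounds per node, in $\tilde O(n)$
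time in general and in $\tilde O(D)$ time for breadth-first search (BFS).
Theirs is the only earlier proof that we know. We derive the same theorem from
two statements:
\begin{itemize}
\item[(I)] shortest paths can be computed with low energy in time near-linear
in the weighted diameter;
\item[(II)] any low-energy polynomial-time algorithm can be made to run in
near-linear time.
\end{itemize}
Statement (I) contains the BFS result, and applying (II) to it gives the SSSP
result. Both are proved in full, and no outside theorem is used. We discuss
them in turn, along with the ideas that they borrow.

\subsection{With Small Distances}

\paragraph{Model and energy complexity.}
We use the sleeping variant~\cite{CGP20} of the $\mathsf{CONGEST}$ model. The
network is a connected undirected graph $G=(V,E)$ with $n$ nodes. The nodes know
an integer $b=O(\log n)$, $b\ge1$, such that they have distinct $b$-bit
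identifiers and every edge weight $w(e)$ lies in $\{1,\dots,2^b\}$. In particular
$n\le 2^b$. They start together and proceed in synchronous rounds. An awake node
may send $O(b)$ bits over each incident edge, receives what its awake neighbors
send it in that round, and then chooses the next round in which it will be
awake. The \emph{energy} of an algorithm is the largest number of awake rounds
of a node. Our bounds in terms of $b$ also hold when $b$ is much larger than
$\log n$, so we may apply them to subgraphs.

We write $D$ for the hop diameter and $\Delta\le 4^b$ for the weighted diameter
(taken to be $1$ if $n=1$). The nodes know neither. As in~\cite{GT24}, we solve
the \emph{closest-source} problem (CSSP): given a nonempty set $S$ of sources,
every node $v$ must learn $\dist(S,v)$ and, if $v\notin S$, its predecessor on a
shortest path from $S$.

\paragraph{Earlier work on low-energy BFS.}
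Chang, Dani, Hayes, and Pettie~\cite{CDHP20} used clusters at many scales to
warn nodes of an approaching BFS. Dani and Hayes~\cite{DH22} developed this into
a randomized algorithm with polylogarithmic energy. The deterministic algorithm
of~\cite{GT24} builds sparse covers~\cite{AP90} scale by scale, running the
clustering of Rozho\v{n} and Ghaffari~\cite{RG20} on top of the BFS that the
smaller covers provide. Clusters are linked to parent clusters, which activate
them, and active clusters run periodic convergecasts alongside a slowed-down BFS.

\paragraph{Our approach.}
We keep the advance warnings, the scale-by-scale construction, and the
clustering rule of~\cite{RG20}, which we reprove. Two changes remove most of the
machinery around them. First, the search is a traversal of a tree of distance
intervals, in which only one subroutine runs at a time. It needs no parent
clusters or activation rules, and it handles weights without subdividing edges.
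The endpoints of an edge meet at a common ancestor in this tree, much as in the
binary-tree schedules of~\cite{BM21,DMP23}. Second, we store a clustering as the
list of search forests that produced it, and communicate by replaying that list.
So there are no overlapping Steiner trees to maintain or schedule.

\subsection{With Large Distances}

\paragraph{Earlier work on low-energy SSSP.}
To reach $\tilde O(n)$ time, Ghaffari and Trygub design a second shortest-path
algorithm, a recursive form of Dijkstra's. It would ideally use an \emph{exact
cutter}, which tells every node the half of the distance range to which it
belongs. They substitute an approximate cutter, obtained from BFS by Nanongkai's
rounding~\cite{Nan14}, bound the overlap between the resulting subproblems, and
restart the search from virtual sources placed inside edges. Subproblems are
synchronized over spanning trees of their connected components, computed by the
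algorithm of~\cite{AMP24}.

\paragraph{Our approach.}
We recurse on the \emph{rounds} of the algorithm from (I) instead of on
distances. An exact cutter is then free: when a time interval begins, each node
already knows whether it will wake up during it. The second shortest-path
algorithm, the rounding, and the virtual nodes all disappear. What we retain
from~\cite{GT24} is the synchronization by polling spanning trees of components,
and (I) itself supplies these trees. Idle rounds are also skipped in the
two-party simulations of~\cite{FMRT23}, but we have not seen (II) stated before.

\paragraph{The result.} We obtain Theorem 1.1 of~\cite{GT24}.

\begin{theorem}\label{thm:main}
Exact SSSP has a deterministic distributed algorithm with $\tilde O(n)$ time and
$\poly(\log n)$ energy. In unweighted graphs, an exact BFS can be computed
deterministically with $\tilde O(D)$ time and $\poly(\log n)$ energy.
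\end{theorem}

For BFS we get time $O(D\log^{12}n)$ and energy $O(\log^{16}n)$, where the
exponents in~\cite{GT24} are $18$ and $26$. For SSSP, our main proof gives larger
exponents than the $19$ and $26$ stated there. Appendix~\ref{app:tree}, which is
not needed for Theorem~\ref{thm:main}, replaces one subroutine and brings them
to $19$ and $20$.

\section{Closest-Source Shortest Paths in
\texorpdfstring{$\tilde O(\Delta)$ Time and $\tilde O(1)$ Energy}{Near-Diameter Time and Low Energy}}

After defining searches and covers, we show that covers give searches
(Section~\ref{sec:search}) and that searches give larger covers
(Section~\ref{sec:cover}). Section~\ref{sec:complete} alternates the two.
Throughout,
\[
M=2b^3+1,\qquad B=8M,\qquad N(X,\rho)=\{v\in V:\dist(X,v)<\rho\}.
\]
Each subroutine in Sections~\ref{sec:prelim}--\ref{sec:cover} lasts a number of
rounds that all nodes know beforehand.

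\subsection{Preliminaries}\label{sec:prelim}

\subsubsection{Searches and Their Forests}

\begin{definition}
In an \textbf{$R$-search} from a possibly empty set $S$, every node learns
whether it is \textbf{reached}, that is, whether it lies in $N(S,R)$. A reached
node $v$ also learns $\dist(S,v)$ and, if $v\notin S$, a parent that precedes it
on a shortest path from $S$.
\end{definition}

The parents define a forest, in which we regard unreached nodes as isolated
roots. One extra round tells each node its children. The \emph{root map}
$\pi\colon V\to V$ sends each node to its root. The tree path from $v$ to
$\pi(v)$ has length less than $R$, and if $v$ is reached then $\pi(v)$ is a
closest source.

The roots can \emph{broadcast} to their trees in $R$ rounds: each reached node
$u$ sends to its children in round $\dist(S,u)$. A child computes this round
from its own distance and the edge weight. Thus every node wakes at most twice,
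first in its parent's round and then in its own. The reversed schedule is a
\emph{convergecast}, which gives each root the sum of the values in its tree.

\subsubsection{Clusterings and Covers}

\begin{definition}
A \textbf{clustering} of range $R$ and length $m\ge1$ is a list of $m$ forests
of $R$-searches. If their root maps are $\pi_1,\dots,\pi_m$, the \textbf{label}
of $v$ is $c(v)$, where $c=\pi_1\circ\dots\circ\pi_m$. A \textbf{cluster} is the
set of all nodes with a given label.
\end{definition}

\begin{lemma}\label{lem:sum}
Suppose that each node holds a nonnegative $O(b)$-bit integer, and let $X$ be the
set of nodes whose integer is nonzero. Given a clustering of range $R$ and length
$m$, every node can learn the sum over its cluster in $2mR$ rounds with energy
$4m$. Nodes outside $N(X,2mR)$ have sum $0$, and any of them may sleep
throughout without affecting the others.
\end{lemma}

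\begin{proof}
Convergecast in forests $m,\dots,1$, each time leaving the total of a tree at its
root and $0$ elsewhere. Each node $q$ now holds the sum over $c^{-1}(q)$. Then
broadcast in forests $1,\dots,m$, each time overwriting the value of a node by
that of its root. This copies the sum held by $c(v)$ to $v$.

Represent $0$ by silence. Nonzero values start in $X$ and travel along at most
$2m$ tree paths, each shorter than $R$. So no node outside $N(X,2mR)$ sends or is
sent anything.
\end{proof}

\begin{definition}
An \textbf{$r$-cover} consists of $b+1$ clusterings of range $4r$ and length $M$
such that every ball $N(\{v\},2r)$ lies inside a cluster of at least one of them.
\end{definition}

To \emph{raise an alarm} from a set $X$, we sum the indicator of $X$ in each of
the $b+1$ clusterings, one after another. A node is \emph{alerted} if one of its
sums is positive. Since $2M\cdot4r=Br$, Lemma~\ref{lem:sum} gives the following.

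\begin{corollary}\label{cor:alarm}
With an $r$-cover, an alarm takes $O(b^4r)$ rounds and $O(b^4)$ energy. If all
nodes of $N(X,Br)$ take part, then the alerted set contains $N(X,2r)$ and is
contained in $N(X,Br)$.
\end{corollary}

\subsection{A Search, given the Smaller Covers}\label{sec:search}

Let $1\le k=O(b)$ and $R=4B^k$, and suppose that we have a $B^j$-cover for each
$1\le j<k$. For $k=1$ this assumes nothing. We describe an $R$-search from $S$.

\paragraph{The algorithm.}
Form a tree of integer intervals. The root $[0,R)$ is split into $4B$ children of
length $B^{k-1}$. Every other interval of length greater than $1$ is split into
$B$ equal children. Each non-leaf interval $I$ will get a set $U_I$ of
participants, and for the root $U_I=V$.

Each node keeps an estimate $\lambda(v)$, initially $0$ on $S$ and $\infty$
elsewhere. We process the non-root intervals in preorder, from left to right.
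While an interval $J=[t,t+r)$ with parent $I$ is processed, the nodes outside
$U_I$ sleep and the nodes of $U_I$ do the following.
\begin{enumerate}
\item They wake for one round and exchange estimates. If $v$ hears from a
neighbor $u$ with $\lambda(u)+w(uv)<\min\{\lambda(v),R\}$, it takes the best such
$u$ as its parent and sets $\lambda(v)=\lambda(u)+w(uv)$.
\item If $r>1$, they use the $r$-cover to raise an alarm from
$X_J=\{v\in U_I:\lambda(v)\in J\}$. The alerted nodes form $U_J$.
\end{enumerate}

\paragraph{Correctness.}
Write $d(v)=\dist(S,v)$ and $V_J=\{v:d(v)\in J\}$. We always have
$\lambda(v)\ge d(v)$. Call $v$ \emph{exact} once equality holds.

\begin{lemma}\label{lem:invariant}
After $J=[t,t+r)$ is processed, the following hold.
\begin{itemize}
\item[(a)] If $r=1$, then all nodes of $V_J$ are exact.
\item[(b)] If $r>1$, then $N(V_J,r)\subseteq U_J\subseteq N(V_J,Br)$.
\end{itemize}
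\end{lemma}

\begin{proof}
We use induction along the preorder, noting that the first inclusion of (b) also
holds for the root. By (a) for earlier leaves, when we start processing $J$ or an
earlier interval, all nodes whose distance lies to the left of that interval are
exact.

Let $v\in V_J$, and let $x$ be the first node of $V_J$ on a shortest path from
$S$ to $v$. Then $\dist(x,v)<r$. We claim that $x$ is exact after step 1 for $J$.
This is clear if $x\in S$. Otherwise the predecessor $y$ of $x$ on the path has
$d(y)<t$. Among $J$ and its ancestors, let $J'$ be the largest interval that does
not contain $d(y)$, and let $I'$ be its parent. Then
$x,y\in V_{I'}\subseteq U_{I'}$. Moreover, $d(y)$ lies to the left of $J'$, so
$y$ was exact when we started $J'$. Hence $x$ is exact after step 1 for $J'$,
which proves the claim. If $r=1$, then $x=v$ and (a) follows.

Now let $r>1$, and let $I$ be the parent of $J$. As
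$V_J\subseteq V_I\subseteq U_I$, the claim gives $x\in X_J$. Thus
$V_J\subseteq N(X_J,r)$. Also $X_J\subseteq V_J$, because estimates are upper
bounds and nodes of distance less than $t$ are exact. It follows that
$N(X_J,Br)\subseteq N(V_I,|I|)\subseteq U_I$. So Corollary~\ref{cor:alarm}
applies, and
\[
N(V_J,r)\subseteq N(X_J,2r)\subseteq U_J\subseteq N(X_J,Br)\subseteq N(V_J,Br).
\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:search}
Given $B^j$-covers for $1\le j<k$, where $k=O(b)$, a $4B^k$-search takes
$O(b^5B^k)$ rounds and $O(b^{11})$ energy.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:invariant}(a), every node with $d(v)<R$ ends up exact. Its
parent $u$ then satisfies $d(u)+w(uv)\le d(v)$, as required. All other nodes keep
the estimate $\infty$.

The non-root intervals have $k$ different lengths. The $R/r$ intervals of length
$r$ take $O(b^4r)$ rounds each, so the time is $O(kb^4R)$. If
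$v\in U_{[t,t+r)}$, then $t-Br<d(v)<t+r+Br$ by Lemma~\ref{lem:invariant}(b).
Hence $v$ lies in $O(B)$ sets $U_I$ for each length. For each of them it works on
$O(B)$ children, at energy $O(b^4)$ per child. The total is
$O(kB^2b^4)=O(b^{11})$.
\end{proof}

\subsection{Construction of a Cover, given Searches}\label{sec:cover}

The rule in the next proof and its counting argument are those of Rozho\v{n} and
Ghaffari~\cite{RG20}.

\begin{lemma}\label{lem:half}
Given $A\subseteq V$, we can compute a clustering of range $4r$ and length $M$,
and a set $A'\subseteq A$ with $|A'|\ge|A|/2$, such that $N(\{v\},2r)$ lies inside
a cluster for every $v\in A'$. This takes $M$ $4r$-searches and $O(M)$ broadcasts
and cluster sums.
\end{lemma}

\begin{proof}
Start with $c(v)=v$, viewing labels as identifiers. To \emph{spread} from a set
means to run a $4r$-search from it and let every node copy the label of its root.
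This appends a forest to the clustering, replacing $c$ by $c\circ\pi$.

Initially the nodes of $A$ are \emph{alive}. Dead nodes still take part in all
searches and sums. There are $b$ phases. In phase $j$, a living node is
\emph{red} if bit $j$ of its label is $1$, and \emph{blue} otherwise. The phase
repeats the following step $2b^2$ times.
\begin{quote}
Spread from the red nodes, and call the blue nodes that are reached
\emph{newcomers}. Each cluster counts its $p$ previously red nodes and its $q$
newcomers. If $p>0$ and $q\le p/(2b)$, the cluster \emph{stalls} and its
newcomers die.
\end{quote}
Let $A'$ be the set of nodes alive after phase $b$. We finish by spreading from
$A'$, which is the $M$-th spread. Call two nodes \emph{close} if their distance
is less than $4r$.

Consider one phase. Nodes that are red at the start of a step stay alive and keep
their labels, and no node turns blue. After a cluster stalls, no blue node is
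close to its red nodes, since every such blue node has just been reached. So the
cluster gets no more newcomers in this phase. It therefore kills only once, and
kills at most $1/(2b)$ times its final number of red nodes. Thus a phase kills at
most $|A|/(2b)$ nodes, and $|A'|\ge|A|/2$.

A cluster with red nodes at the end of a phase had red nodes throughout. It must
have stalled, or it would have more than $(1+\frac1{2b})^{2b^2}\ge2^b\ge n$
nodes. So after phase $j$, the labels of close living nodes agree in bit $j$.
From then on, bit $j$ of a living node's label never changes, because the node
copies labels only from close living nodes. Hence close nodes of $A'$ have equal
labels.

Finally, let $v\in A'$ and $\dist(u,v)<2r$. In the last spread, $u$ copies the
label of a closest node $z\in A'$. Since $\dist(z,v)\le2\dist(u,v)<4r$, this is
the label of $v$.
\end{proof}

\begin{corollary}\label{cor:cover}
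Given $B^j$-covers for $1\le j<k$, where $k=O(b)$, a $B^k$-cover can be built in
$O(b^9B^k)$ rounds with $O(b^{15})$ energy.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:half} $b+1$ times with $r=B^k$, starting with $A=V$ and
replacing $A$ by $A\setminus A'$ each time. Since $n\le2^b$, no node is left.
There are $O(b^4)$ searches, for which we use Theorem~\ref{thm:search}. The
broadcasts and cluster sums cost less, by Lemma~\ref{lem:sum}.
\end{proof}

\subsection{The Complete Algorithm}\label{sec:complete}

\begin{theorem}\label{thm:slow}
There is a deterministic algorithm that solves CSSP in $O(b^{12}\Delta)$ rounds
with $O(b^{16})$ energy.
\end{theorem}

\begin{proof}
We work in stages $k=1,2,\dots$. Stage $k$ builds a $B^k$-cover by
Corollary~\ref{cor:cover}. Let $c$ be the labeling of its first clustering. We
run a $4B^k$-search from $\{v:c(v)=v\}$ and test whether the forest is a single
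tree. For this, every node learns its root and compares it with those of its
neighbors, and every tree counts the edges that leave it. As $G$ is connected,
the count is zero exactly when the tree spans $G$. So all nodes reach the same
verdict. We stop at the first stage $K$ whose test succeeds.

If $2B^k>\Delta$, then $c$ is constant by Lemma~\ref{lem:half} with $A=V$. The
search then has exactly one source and reaches every node, so the test succeeds.
Hence $B^K\le B\Delta$ and $K=O(b)$. Conversely, success shows that all distances
in $G$ are less than $8B^K\le4B^{K+1}$. So one $4B^{K+1}$-search from $S$, for
which we have all the covers, solves CSSP.

The time is $\sum_{k\le K}O(b^9B^k)+O(b^5B^{K+1})=O(b^{12}\Delta)$, and the energy
is $O(Kb^{15})=O(b^{16})$.
\end{proof}

The stages do not use $S$, and they end with a spanning tree. Running them on a
subgraph with unit weights, and then counting the nodes of the tree, gives the
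tool that we need next.

\begin{corollary}\label{cor:tree}
Suppose that $G[C]$ is connected and that its nodes start together. They can
compute a rooted spanning tree of $G[C]$, their hop depths in it, and $|C|$, all
finishing in the same round. This takes at most $\tau|C|$ rounds and energy
$\eta$, where $\tau=O(b^{12})$ and $\eta=O(b^{16})$.
\end{corollary}

\section{Closest-Source Shortest Paths in
\texorpdfstring{$\tilde O(n)$ Time and $\tilde O(1)$ Energy}{Near-Linear Time and Low Energy}}

In this section, $\cA$ is an arbitrary deterministic algorithm in our model. We
assume that its rounds lie in $[0,2^L)$ for a known positive integer $L=O(b)$,
and that it uses energy $\cE$, where $1\le\cE\le2^L$. We simulate $\cA$ in
$\tilde O(\cE n)$ rounds, and then apply this to Theorem~\ref{thm:slow}.

\subsection{The Time Compression Algorithm}

Halve $[0,2^L)$ repeatedly to obtain the \emph{dyadic} intervals. For such an
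interval $I$, let $W_I$ be the set of nodes that are awake in some round of $I$
in the execution of $\cA$. We use two facts.
\begin{itemize}
\item[(F1)] The state of a node at the start of $I$ tells it whether it belongs
to $W_I$, because it has already chosen its next awake round.
\item[(F2)] A node belongs to at most $(L+1)\cE$ sets $W_I$, because each round
lies in $L+1$ dyadic intervals.
\end{itemize}

\paragraph{The procedure $\Sim(I,C)$.}
Here $C$ is a connected component of $G[W_I]$. Its nodes enter the call in the
same real round, holding their $\cA$-states at the start of $I$. They will leave
it in the same real round, holding their $\cA$-states at the end of $I$.
\begin{enumerate}
\item If $|I|=1$, execute this round of $\cA$ and return.
\item Spend one round learning the neighbors in $C$. Then build a spanning tree
of $G[C]$ by Corollary~\ref{cor:tree}.
\item For each half $J$ of $I$, first the left and then the right, do the
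following. The nodes of $C\cap W_J$ start $\Sim(J,C')$, in parallel on all
components $C'$ of $G[C\cap W_J]$. Meanwhile, all of $C$ runs \emph{polls} until
one reports that these calls have ended.
\end{enumerate}
A poll is a one-bit convergecast and broadcast on the tree. It takes $2|C|$
rounds and $O(1)$ energy, and tells all of $C$ whether every call $\Sim(J,C')$
had ended when the poll began. Counting real rounds from the start of the work on
$J$, the polls begin at times
\[
t_0=0,\qquad t_{i+1}=\lceil(1+1/L)\,t_i\rceil+2|C|.
\]
The simulation consists of the calls $\Sim([0,2^L),C)$, all started at once.

\subsection{Analysis of the Algorithm}

\begin{theorem}\label{thm:compress}
The simulation computes the outputs of $\cA$ in $O(\tau b\,\cE n)$ rounds with
energy $O(b\,\cE(\eta+b^2))$, using messages of $O(b)$ bits.
\end{theorem}

\begin{proof}
\emph{Messages.} At any moment, the calls in progress at a node are nested, so
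there are at most $L+1$ of them. The node wakes whenever one of them requires it.
We reserve one bit of each message for the polls at each recursion depth. All
other traffic comes from the sender's innermost call. It is tagged with the
interval of that call, and is ignored by receivers whose innermost call has a
different interval. Adjacent nodes of $W_I$ lie in the same component, so
different calls do not interfere. Messages have $O(b)$ bits.

\emph{Correctness.} We use induction on $|I|$. If $|I|=1$, all neighbors of a
node of $C$ that are awake in this round of $\cA$ also lie in $C$. So the node
receives the right messages. If $|I|>1$, the nodes know by (F1) whether to enter
a call for the half $J$. The sets $C'$ are components of $G[W_J]$, since
$W_J\subseteq W_I$. By induction their states advance to the end of $J$, while
the states in $C\setminus W_J$ need no change. The successful poll lets all of
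$C$ continue in the same round.

\emph{Time.} Suppose that the slowest call for a half takes $x$ rounds, with
$x=0$ if there is none. The first poll with $t_i\ge x$ succeeds. Either $i=0$ or
$t_{i-1}<x$, so this poll ends by time $(1+1/L)x+5|C|$. Bounding a maximum by a
sum, the duration $T(I,C)$ of a call satisfies
\[
T(I,C)\le(\tau+11)|C|+(1+1/L)\sum_{(J,C')}T(J,C'),
\]
where the sum is over its immediate subcalls. The recursion has depth $L$, and
$(1+1/L)^L<3$. By (F2), the total time is at most
\[
3(\tau+11)\sum_I|W_I|\le3(\tau+11)(L+1)\,\cE n.
\]

\emph{Energy.} This time bound is $2^{O(b)}$, and $t_i\ge(1+1/L)^{i-1}$ for
$i\ge1$. So a call makes $O(Lb)=O(b^2)$ polls. Excluding subcalls, it costs each
of its nodes $O(\eta+b^2)$ energy. By (F2), a node takes part in $O(b\,\cE)$
calls.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With unit weights, Theorem~\ref{thm:slow} computes a BFS in $\tilde O(D)$ rounds
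with $\poly(\log n)$ energy. With general weights, the same algorithm has energy
$\cE=O(b^{16})$ and ends within $O(b^{12}4^b)=2^{O(b)}$ rounds, a bound that all
nodes know. Theorem~\ref{thm:compress} turns it into an algorithm with
$n\poly(b)$ rounds and $\poly(b)$ energy.
\end{proof}

\paragraph{Zero weights.}
As in~\cite{GT24}, the result extends to nonnegative weights by rescaling.
Replace each weight $w$ by $2^bw+1$, which increases its bit length by a constant
factor. A simple path has fewer than $2^b$ edges, so dividing a new distance by
$2^b$ and rounding down recovers the original one.

\appendix
\section{Smaller exponents for SSSP}\label{app:tree}

With the following lemma, Theorems~\ref{thm:slow} and~\ref{thm:compress} solve
CSSP in $O(n\log^{19}n)$ rounds with $O(\log^{20}n)$ energy. The proof uses
Bor\r{u}vka-style merging as in~\cite{BM21,AMP24}, and breaks symmetry by
identifier bits as in the ruling sets of~\cite{AGLP89}.

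\begin{lemma}
Corollary~\ref{cor:tree} holds with $\tau=O(b^2)$ and $\eta=O(b^3)$.
\end{lemma}

\begin{proof}
Suppose first that a bound $h\ge|C|$ is known. Start with singleton trees. A
\emph{sweep} performs the following step twice in a row for each $j=1,\dots,b$.
Color a tree red if bit $j$ of its root's identifier is $1$, and blue otherwise.
Each blue tree adjacent to a red tree selects one edge $uv$ from itself to a red
tree, re-roots itself at $u$, and attaches below $v$.

A step takes $O(h)$ rounds and $O(1)$ energy. Neighbors exchange roots, depths,
and parents. A convergecast of a minimum and a broadcast select the edge. Another
convergecast in the old tree updates the roots, depths, and parents along the
path from $u$ to the old root, and another broadcast updates the remaining nodes.

A sweep that starts with at least two trees at least halves their number. To see
this, give each initial tree $Z$ the word whose $j$-th bit is the color of its
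nodes between the two steps for $j$. Suppose that the root $x$ of an initial tree
$X$ stays a root throughout the sweep, and let $Z$ be equal or adjacent to $X$.
If $x$ is red for $j$, then $Z$ is red after the first step. If $x$ is blue, then
$Z$ is blue after the first step, or else the tree of $x$ would attach in the
second. So the word of $Z$ is the identifier of $x$. Each surviving root thus
accounts for at least two initial trees, and no tree is counted twice. After $b$
sweeps, one tree remains.

As $|C|$ is unknown, we try $h=1,2,4,\dots$, starting afresh each time. A node
whose depth becomes at least $h$ leaves the current attempt. Its descendants do
the same, so the rest is still a rooted forest. After $b$ sweeps, each tree tests
whether an edge of $G[C]$ leaves it, counting silent neighbors as outside. Nodes
that left know that the attempt failed, so all nodes reach the same verdict. The
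attempt succeeds once $h\ge|C|$, and on success we count the nodes of the tree.
There are $O(b)$ attempts, each with $O(b^2h)$ rounds and $O(b^2)$ energy.
\end{proof}

\end{document}
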